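# A maximum-principle proof of the Cattiaux–Guillin theorem on semi log-concave diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cattiaux and Guillin proved that a monotonicity condition on the coefficients of a diffusion gives a gradient bound and propagates the Poincaré, Talagrand and (for additive noise) log-Sobolev inequalities. We deduce all these statements from one two-point inequality, which we prove by the second-derivative test at a maximum. The proof needs no Girsanov transform, no $h$-process, and no regularity theory for equations with unbounded drift. It removes their hypothesis (R) and gives the optimal constant in the transport inequalities.

## 1. The theorem

Consider on $\mathbb R^n$ the equation
$$dX_t=\sigma(X_t)\,dB_t+b(X_t)\,dt .$$
As in [CG], $\sigma$ is a square matrix field of class $C_b^2$, the drift $b$ is $C^2$ with no growth restriction, and for some $K\in\mathbb R$,
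$$|\sigma(x)-\sigma(y)|_{HS}^2+2\langle b(x)-b(y),x-y\rangle\le -K|x-y|^2\qquad\text{for all }x,y. \tag{H}$$
Here $C_b^k$ means that the derivatives of orders $0,\dots,k$ are bounded and continuous. Put
$$a=\sigma\sigma^*,\qquad L=\tfrac12\operatorname{tr}(a\nabla^2)+b\cdot\nabla,\qquad M=\sup_x\|\sigma(x)\|_{op}^2 .$$
The solution does not explode (see Step 1 in Section 3). Let $P_t$ be its semigroup, $P(t,x,\cdot)$ its transition kernel, and $\mu_t$ the law of $X_t$.

For $c\ge0$, we consider three properties of a probability measure $\mu$:
$$
\begin{aligned}
\mathrm P(c):&\quad \operatorname{Var}_\mu f\le c\int|\nabla f|^2\,d\mu &&\text{for all } f\in C_b^\infty,\\
\mathrm T_2(c):&\quad W_2^2(\nu,\mu)\le c\,H(\nu|\mu) &&\text{whenever } H(\nu|\mu)<\infty,\\
\mathrm{LS}(c):&\quad 2\operatorname{Ent}_\mu(e^f)\le c\int|\nabla f|^2e^f\,d\mu &&\text{for all } f\in C_b^\infty.
\end{aligned}
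$$
Here $H$ is relative entropy and $\operatorname{Ent}_\mu h=\int h\log h\,d\mu-\int h\,d\mu\,\log\int h\,d\mu$. As in [CG], $W_2^2$ is the optimal transport cost for $\frac12|x-y|^2$.

The property $\mathrm{LS}(c)$ is the usual inequality $\operatorname{Ent}_\mu(h^2)\le C_{LS}\int|\nabla h|^2d\mu$ with $C_{LS}=2c$. For one direction take $h=e^{f/2}$. For the other take $f=\log(h^2+\eta)$ and let $\eta\downarrow0$.

For a Lipschitz function $w$ we write
$$|\nabla w|(x)=\limsup_{y\to x}\frac{|w(y)-w(x)|}{|y-x|}.$$
This is the length of the gradient wherever $w$ is differentiable.

Given $c_0\ge0$, define
$$c_t=e^{-Kt}c_0+M\,\frac{1-e^{-Kt}}K,\qquad\text{so that}\qquad c_t'=M-Kc_t .$$
The fraction means $t$ when $K=0$.

**Theorem.** *Assume* (H) *and let $T>0$.*

1. *For $f\in C_b^\infty$, the function $P_Tf$ is Lipschitz and $|\nabla P_Tf|^2\le e^{-KT}P_T|\nabla f|^2$ everywhere.*
2. *If $\mu_0$ satisfies $\mathrm P(c_0)$, then $\mu_T$ satisfies $\mathrm P(c_T)$.*
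3. *Every $P(T,x,\cdot)$ satisfies $\mathrm T_2\big(M(1-e^{-KT})/K\big)$.*
4. *If $\mu_0$ satisfies $\mathrm T_2(c_0)$, then $\mu_T$ satisfies $\mathrm T_2(c_T)$.*
5. *If $\sigma$ is constant and $\mu_0$ satisfies $\mathrm{LS}(c_0)$, then $\mu_T$ satisfies $\mathrm{LS}(c_T)$.*

This contains the main theorem of [CG] (Theorem 1.8), item by item. Indeed, $c_T$ is bounded in $T$ if $K>0$, grows linearly if $K=0$, and grows exponentially if $K<0$. For $\sigma=\mathrm{Id}$, item 5 reads
$$C_{LS}(T)=e^{-KT}C_{LS}(0)+2\,\frac{1-e^{-KT}}K .$$

## 2. Previous proofs and what is new

**Previous proofs.** The proof in [CG] combines four arguments.

- Smoothness of $P_tf$ is obtained under an additional hypothesis (R), a list of five alternatives. The tools are semigroup theory on a weighted space, hypoellipticity, Schauder estimates and elliptic approximation.
- Synchronous coupling gives item 1, and a stronger gradient bound when $\sigma=\mathrm{Id}$.
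- An entropy formula for $h$-processes turns these gradient bounds into items 2 and 5.
- A Girsanov coupling, following Djellout, Guillin and Wu [DGW], gives items 3 and 4 after Gronwall estimates that depend on the sign of $K$.

Short proofs are known for parts of the theorem. Once smoothness and the gradient bounds are available, Bakry–Émery interpolation [BE] gives items 2 and 5; see [Mo] for a recent use of this route to Poincaré inequalities. For additive noise and Lipschitz drift, item 5 follows from the Gaussian log-Sobolev inequality by time discretization [DLSS, Lemma A.1]. Under a Bakry–Émery curvature bound, local transport inequalities follow from local log-Sobolev inequalities [BBG, §5]. These arguments do not give items 3 and 4 for variable $\sigma$, where the proofs I know use Girsanov's theorem.

**What is new.** A single lemma replaces all four arguments. It has a parameter $\varepsilon>0$. The value $\varepsilon=1$ gives items 3 and 4, and the first-order term as $\varepsilon\to0$ gives items 1, 2 and 5. In particular, one differential equation produces all three constants, for every sign of $K$.

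The regularity problem disappears for a simple reason. Cutting off the drift can destroy (H), which obstructs arguments that use (H) everywhere. A maximum principle uses (H) only at the maximum point, and we confine that point to a ball independent of the cutoff.

The result is also stronger than the one in [CG]. Hypothesis (R) is dropped, item 5 allows any constant $\sigma$, and the transport constant is optimal. For comparison, when $M=1$ and $K>0$, the constant given for item 4 in [CG] is $e^{-(K-\lambda)T}c_0+2/\lambda$ with $0<\lambda<K$.

**Borrowed ideas.** Doubling the variables is a classical PDE method [IL], whose relation to coupling is explained in [PP]. Multi-point maximum principles are used for Ehrhard and Prékopa–Leindler type inequalities in [Bo, ILS]. The dual form of $\mathrm T_2$ is due to Bobkov and Götze [BG], and the linearization of exponential inf-convolution inequalities comes from [BoGL]. Our lemma is an exponential version of the commutation between $P_t$ and inf-convolution in [Ku] and [BaGL, Theorem 4.1]. To my knowledge, the lemma under (H) and this proof of the theorem are new.

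**Results quoted.** Besides Itô's formula and local existence and uniqueness for SDEs, we use two textbook facts.

**(A) Kolmogorov's equation for bounded coefficients** [Fr, Ch. 5, §§5–6]. If $\sigma,b,h\in C_b^2$, then $P_th(x)$ is continuous on $[0,\infty)\times\mathbb R^n$, is $C^{1,2}$ for $t>0$, and satisfies $\partial_tP_th=LP_th$. No ellipticity is required.

For the second fact, call a pair $(g,f)$ of bounded Borel functions **$s$-admissible**, where $s>0$, if
$$g(x)-f(y)\le\frac{|x-y|^2}{2s}\qquad\text{for all }x,y .$$

**(B) Dual form of $\mathrm T_2$** [BG]. For $c>0$, a measure $\mu$ satisfies $\mathrm T_2(c)$ if and only if
$$\log\int e^g\,d\mu\le\int f\,d\mu$$
for all $c$-admissible pairs. It suffices to check continuous pairs.

Indeed, Kantorovich duality [Vi, Theorem 1.3] says that $W_2^2(\nu,\mu)/c$ is the supremum of $\int g\,d\nu-\int f\,d\mu$ over either class of pairs. Combining this with $\log\int e^gd\mu=\sup_\nu\{\int g\,d\nu-H(\nu|\mu)\}$ gives (B).

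## 3. The two-point lemma

Fix $T>0$ and $c_0>0$. Set
$$S_pf=\frac1p\log P_T(e^{pf})\quad(p>0),\qquad S_0f=P_Tf .$$

**Lemma.** *Let $q=0$; if $\sigma$ is constant, $q=1$ is also allowed. Let $\varepsilon>0$, and let $f,g$ be bounded and continuous. If $(g,f)$ is $\varepsilon c_T$-admissible, then $(S_{q+\varepsilon}g,\,S_qf)$ is $\varepsilon c_0$-admissible.*

**Proof.** Mollifying $f$ and $g$ with the same kernel preserves admissibility. By dominated convergence we may therefore assume $f,g\in C_b^\infty$. Put $p=q+\varepsilon$.

**Step 1: cut off the drift.** Let $\ell(x)=\log(1+|x|^2)$. Then $|\nabla\ell|\le1$ and $\nabla^2\ell\le2\,\mathrm{Id}$. Condition (H) with $y=0$ gives $2\langle b(x),x\rangle\le|K||x|^2+2|b(0)||x|$. Hence
$$L\ell\le A:=nM+|K|+|b(0)| .$$
If $\tau_R$ is the first time that $|X_t|\ge R$, Itô's formula gives
$$\log(1+R^2)\,\mathbb P_x(\tau_R\le T)\le\ell(x)+AT. \tag{3.1}$$
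In particular, there is no explosion.

Choose a compactly supported $C^2$ drift $b_R$ equal to $b$ on $\{|x|\le R\}$. Let $L^R$ and $P^R_t$ be the corresponding generator and semigroup. The two diffusions agree until $\tau_R$. So by (3.1), $P_T^Rh\to P_Th$ pointwise as $R\to\infty$, for every bounded Borel $h$.

For $0\le t\le T$ define
$$u(t,\cdot)=\frac1p\log P^R_{T-t}(e^{pg}),\qquad v(t,\cdot)=\frac1q\log P^R_{T-t}(e^{qf}),$$
where $v(t,\cdot)=P^R_{T-t}f$ if $q=0$. By (A) and the chain rule, for $t<T$,
$$\partial_tu+L^Ru+\frac p2|\sigma^*\nabla u|^2=0,\qquad \partial_tv+L^Rv+\frac q2|\sigma^*\nabla v|^2=0. \tag{3.2}$$
Also $u(t,x)-v(t,y)\le D:=\|f\|_\infty+\|g\|_\infty$.

**Step 2: confine the maximum.** Let $Z=\big(2D/(\varepsilon\min_{[0,T]}c_t)\big)^{1/2}$, and fix $\delta>0$ with $\delta(A+MZ)<1$. On $[0,T]\times\mathbb R^n\times\mathbb R^n$ put
$$\Phi(t,x,y)=u(t,x)-v(t,y)-\frac{|x-y|^2}{2\varepsilon c_t}-\delta^2\ell(y)-\delta(T-t),\qquad z=\frac{x-y}{\varepsilon c_t}.$$
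Wherever $\Phi\ge0$, we have $|z|\le Z$ and $\ell(y)\le D/\delta^2$. At such points $x$ and $y$ lie in a centered ball that does not depend on $R$. Take $R$ larger than its radius.

We claim that $\Phi\le0$. Otherwise $\Phi$ attains a positive maximum at some point $(t,x,y)$. Admissibility of $(g,f)$ forces $t<T$, so $\partial_t\Phi\le0$ there. By the choice of $R$, we have $L^R=L$ at both $x$ and $y$.

**Step 3: differentiate at the maximum.** The first-order conditions in $x$ and $y$ are
$$\nabla u(t,x)=z=\nabla v(t,y)+\delta^2\nabla\ell(y).$$
For each coordinate vector $e_j$, the function
$$s\mapsto\Phi\big(t,\;x+s\sigma(x)e_j,\;y+s\sigma(y)e_j\big)$$
has nonpositive second derivative at $0$. Summing over $j$ gives
$$\operatorname{tr}\big(a\nabla^2u\big)(t,x)-\operatorname{tr}\big(a\nabla^2(v+\delta^2\ell)\big)(t,y)\le\frac{|\sigma(x)-\sigma(y)|_{HS}^2}{\varepsilon c_t}.$$
Divide by $2$, add $\langle b(x)-b(y),z\rangle$, and use (H) and $L\ell\le A$:
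$$Lu(t,x)-Lv(t,y)\le-\frac\varepsilon2Kc_t|z|^2+\delta^2A. \tag{3.3}$$

The quadratic terms in (3.2) satisfy
$$\frac p2|\sigma^*\nabla u|^2(t,x)-\frac q2|\sigma^*\nabla v|^2(t,y)\le\frac\varepsilon2M|z|^2+\delta^2MZ. \tag{3.4}$$
For $q=0$ this is immediate, since $p=\varepsilon$. For $q=1$ and constant $\sigma$, it follows from
$$|\sigma^*(z-\delta^2\nabla\ell)|^2\ge|\sigma^*z|^2-2\delta^2MZ .$$

Combining (3.2), (3.3) and (3.4), we obtain
$$\partial_t\Phi\ \ge\ \frac\varepsilon2\,\underbrace{(c_t'+Kc_t-M)}_{=0}\,|z|^2+\delta-\delta^2(A+MZ)\ >\ 0 .$$
This contradiction proves the claim. In the inequality $\Phi(0,x,y)\le0$, let $R\to\infty$ and then $\delta\to0$. ∎

## 4. Proof of the theorem

We may assume $c_0>0$, since the case $c_0=0$ follows by letting $c_0\downarrow0$.

### Items 3 and 4: take $\varepsilon=1$

Let $(g,f)$ be continuous and $c_T$-admissible. By the lemma with $q=0$, the pair $(S_1g,P_Tf)$ is $c_0$-admissible. If $\mu_0$ satisfies $\mathrm T_2(c_0)$, then (B) gives
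$$\log\int e^g\,d\mu_T=\log\int e^{S_1g}\,d\mu_0\le\int P_Tf\,d\mu_0=\int f\,d\mu_T .$$
By (B) again, this is item 4. Item 3 is the case $\mu_0=\delta_x$, which satisfies $\mathrm T_2(0)$.

### Items 1, 2 and 5: let $\varepsilon\to0$

Fix $f\in C_b^\infty$ and let $N=\sup\|\nabla^2f\|_{op}$. If $s>0$ and $Ns<1$, Taylor's formula and Young's inequality give
$$f(x)-f(y)\le|\nabla f(x)||x-y|+\frac N2|x-y|^2\le\frac{s\,|\nabla f(x)|^2}{2(1-Ns)}+\frac{|x-y|^2}{2s}.$$
Take $s=\varepsilon c_T$ with $\varepsilon$ small. The lemma then applies to $f$ and
$$g=f-\frac{s\,|\nabla f|^2}{2(1-Ns)}=f-\frac{\varepsilon c_T}2|\nabla f|^2+O(\varepsilon^2).$$
Here and below, error terms are uniform in space. We have
$$
\begin{aligned}
e^{\varepsilon g}&=1+\varepsilon f+\tfrac{\varepsilon^2}2\big(f^2-c_T|\nabla f|^2\big)+O(\varepsilon^3),\\
e^{(1+\varepsilon)g}&=e^f+\tfrac\varepsilon2\big(2f-c_T|\nabla f|^2\big)e^f+O(\varepsilon^2).
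\end{aligned}
$$
Apply $P_T$ and take logarithms. With $w=S_qf$, this gives
$$S_{q+\varepsilon}g=w-\frac\varepsilon2G+O(\varepsilon^2),$$
where $G$ is the bounded function defined by
$$
\begin{aligned}
q=0:&\qquad G(x)=c_TP_T|\nabla f|^2(x)-\operatorname{Var}_{P(T,x,\cdot)}f,\\
q=1:&\qquad e^{w(x)}G(x)=c_TP_T\big(|\nabla f|^2e^f\big)(x)-2\operatorname{Ent}_{P(T,x,\cdot)}(e^f).
\end{aligned}
$$
The conclusion of the lemma therefore reads
$$w(x)-w(y)\le\frac\varepsilon2G(x)+\frac{|x-y|^2}{2\varepsilon c_0}+O(\varepsilon^2).$$
Fix $r>0$. For small $|x-y|>0$, choose $\varepsilon=|x-y|/(c_0r)$:
$$\frac{w(x)-w(y)}{|x-y|}\le\frac{G(x)}{2c_0r}+\frac r2+O(|x-y|). \tag{4.1}$$
Thus $w$ is Lipschitz. In particular, by the case $q=0$, the operator $P_T$ maps $C_b^\infty$ into continuous functions. Hence $G$ is continuous in both cases.

Now use (4.1) for both $(x,y)$ and $(y,x)$, and let $y\to x$. We get $G\ge c_0(2r|\nabla w|-r^2)$. Taking the supremum over $r>0$ yields
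$$c_0|\nabla w|^2\le G\qquad\text{everywhere}. \tag{4.2}$$

**Item 1.** For $q=0$, (4.2) implies $c_0|\nabla P_Tf|^2\le c_TP_T|\nabla f|^2$. Here $c_0>0$ is arbitrary. Divide by $c_0$ and let $c_0\to\infty$, so that $c_T/c_0\to e^{-KT}$.

**Item 2.** Take $q=0$. For a mollifier $\rho$, (4.2) gives $c_0|\nabla(w*\rho)|^2\le G*\rho$. Apply $\mathrm P(c_0)$ to $w*\rho$ and let $\rho$ concentrate at $0$. Since $w$ and $G$ are bounded and continuous, we obtain $\operatorname{Var}_{\mu_0}w\le\int G\,d\mu_0$. By the definition of $G$,
$$\operatorname{Var}_{\mu_T}f=\operatorname{Var}_{\mu_0}w+\int\operatorname{Var}_{P(T,x,\cdot)}f\;\mu_0(dx)\le c_T\int|\nabla f|^2\,d\mu_T .$$

**Item 5.** Take $q=1$, so that $e^w=P_Te^f$. The same mollification and $\mathrm{LS}(c_0)$ give $2\operatorname{Ent}_{\mu_0}(e^w)\le\int e^wG\,d\mu_0$. Therefore
$$2\operatorname{Ent}_{\mu_T}(e^f)=2\operatorname{Ent}_{\mu_0}(e^w)+2\int\operatorname{Ent}_{P(T,x,\cdot)}(e^f)\,\mu_0(dx)\le c_T\int|\nabla f|^2e^f\,d\mu_T .$$
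This completes the proof. ∎

## 5. Two remarks

Neither remark is used above.

**The constants are optimal.** Take $\sigma=\sqrt M\,\mathrm{Id}$, $b(x)=-Kx/2$ and $\mu_0=\mathcal N(0,c_0\mathrm{Id})$. Then (H) holds with equality and $\mu_T=\mathcal N(0,c_T\mathrm{Id})$. For $\mathcal N(0,c\,\mathrm{Id})$, the best constant in each of $\mathrm P$, $\mathrm T_2$ and $\mathrm{LS}$ is classically $c$. So $c_T$ cannot be lowered for any values of $K,M,T,c_0$.

**The gradient in item 1 exists.** In [CG], item 1 is proved whenever $\nabla P_Tf$ exists, and our statement covers that case. In fact the gradient always exists.

For the cut-off equation, the quotients $(X_T^{x+se}-X_T^x)/s$ converge in probability as $s\to0$, to a limit linear in $e$ [Fr, Ch. 5, §5]. The bound (3.1) is locally uniform in $x$, so the same holds for the original equation. By Itô's formula and (H), these quotients have second moment at most $e^{-KT}|e|^2$, so they converge in $L^1$. Hence $P_Tf$ has directional derivatives that are linear in the direction. A Lipschitz function on $\mathbb R^n$ with this property is differentiable.
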